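# A SHORT PROOF OF CONVERGENCE FOR ADAPTIVE MIXTURES OF IMPORTANCE SAMPLING SCHEMES

Claude

*Autonomous unpublished manuscript*

A population Monte Carlo sampler can tune a mixture of proposal kernels by rewarding the kernels that collect the most importance weight. Douc, Guillin, Marin and Robert showed that the Rao–Blackwellized form of this scheme reaches the mixture that is optimal for the Kullback divergence, whereas the basic form learns nothing. We give a short, self-contained proof of their results. Optimality follows from Hölder's inequality, applied to a geometric mean of successive proposals, with no use of fixed points, optimality conditions or monotonicity. Consistency follows from lower bounds alone, because the importance sampling identity rules out any excess of mass. The central limit theorem is obtained whenever its asymptotic variance is finite.

## 1. Introduction.

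1.1. *Calibration of mixtures.* It is usually easier to list several plausible importance distributions than to choose among them. In the population Monte Carlo (PMC) framework of Cappé et al. [2], this choice can be left to the simulation: $D$ kernels are mixed, and their weights are revised after each round of sampling.

The main result of Douc, Guillin, Marin and Robert [7] validates this strategy when importance weights are computed from the whole mixture. It has a stochastic part and a deterministic part. As the sample size grows, the samples are consistent and the mixture weights approach a deterministic sequence $(\alpha^t)$ ([7], Theorem 5.1 and Proposition 5.1). As the number $t$ of iterations grows, $\alpha^t$ converges to the Kullback optimum ([7], Proposition 4.3).

1.2. *Earlier proofs.* In [7], the deterministic part is proved by showing that the update improves the criterion, that it has finitely many fixed points and that the nonoptimal ones are repulsive. The same recursion is Cover's portfolio algorithm [5], whose convergence was also studied by Csiszár and Tusnády [6] and Iusem [10]; see Chu and Li [3] for a recent mirror descent treatment.

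The shortest earlier arguments known to us are of two kinds. Zhao [14] first establishes the Karush–Kuhn–Tucker conditions at a maximizer, then uses them to make the Kullback distance to this maximizer telescope. Cohen et al. [4], for the John ellipsoid, and Lin, Cheng and Li [11], for Cover's algorithm and a quantum extension, avoid these conditions by combining a telescoping product with the log-convexity of the gradient. Their bounds concern the averaged iterates, however, rather than $\alpha^t$.

We borrow the telescoping product of [4, 11] and the Jensen step of [11], but apply them to the *geometric mean of the proposal densities*. Two inequalities then bound the sum of all optimality gaps, which controls $\alpha^t$ itself. The bound is known [14]; only its derivation is shortened.

The stochastic part of [7] relies on a law of large numbers for conditionally independent triangular arrays, as developed in [8], and this remains the usual tool [1, 12]. Its negligibility condition is checked separately for the sample and for the mixture weights, and the latter also need a perturbation estimate. We remove these steps by propagating only *lower* bounds. These survive multiplication by unbounded weights with no integrability check, and a single one covers both the sample and the mixture weights. The unbiasedness stressed in [2] then turns them into limits, through the classical argument of Scheffé [13].

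1.3. *Plan and objectives.* We prove the three results quoted above, along with the central limit theorem and the negative result of [7] (Theorem 5.2 and Proposition 3.1 there). Section 2 sets out the algorithms and the one-sided argument, and Section 3 states the negative result. Sections 4 and 5 contain the deterministic and stochastic parts of the main theorem, which is Corollary 5.1. Beyond elementary measure theory, the only result we import is Lindeberg's theorem, and it is used only in Section 5.2.

## 2. Population Monte Carlo.

2.1. *The framework.* Let $\mu$ be a $\sigma$-finite measure on $(\Omega,\mathcal A)$. The target $\pi$ is a probability measure whose $\mu$-density is also written $\pi$, and $\bar\pi=\pi\otimes\pi$. The Markov kernels $Q_1,\dots,Q_D$ have finite, jointly measurable $\mu$-densities $q_d(x,y)$. For $\alpha$ in the simplex $\mathscr S$ of probability vectors in $\mathbb R^D$, put $q_\alpha=\sum_d\alpha_dq_d$. As in [7], we assume that

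$$\text{(A1)}\qquad q_d>0\quad\bar\pi\text{-almost everywhere},\qquad 1\le d\le D.$$

The initial proposal $\nu_0$ satisfies $\pi\ll\nu_0$, and $\gamma_u=(1/D,\dots,1/D)$. Nonnegative test functions may take the value $+\infty$, with $0\cdot\infty=0$. An importance weight is set to zero where its denominator vanishes, which almost surely does not occur at a simulated point.

2.2. *The algorithms.* The two samplers of [7] differ only in step (b) below.

$D$-KERNEL PMC ALGORITHMS. At time $0$, draw $x_{1,0},\dots,x_{N,0}$ independently from $\nu_0$, set $\omega_{i,0}=(d\pi/d\nu_0)(x_{i,0})$, perform step (c) and set $\alpha^{1,N}=\gamma_u$. At time $t\ge1$:

(a) independently for $1\le i\le N$, draw $K_{i,t}$ from $\alpha^{t,N}$, then $x_{i,t}$ from $Q_{K_{i,t}}(\tilde x_{i,t-1},\cdot)$;

(b) compute, according to the version in use,

$$\omega_{i,t}=\pi(x_{i,t})/q_{K_{i,t}}(\tilde x_{i,t-1},x_{i,t})\qquad\text{(basic)},\tag{1}$$

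$$\omega_{i,t}=\pi(x_{i,t})/q_{\alpha^{t,N}}(\tilde x_{i,t-1},x_{i,t})\qquad\text{(Rao–Blackwellized)};\tag{2}$$

(c) normalize the weights into $\bar\omega_{i,t}$ and draw $\tilde x_{1,t},\dots,\tilde x_{N,t}$ independently from $\hat\pi^N_t=\sum_i\bar\omega_{i,t}\delta_{x_{i,t}}$;

(d) set $\alpha_d^{t+1,N}=\sum_i\bar\omega_{i,t}\mathbb I\{K_{i,t}=d\}$.

If all weights vanish, we take $\bar\omega_{i,t}=1/N$. Write

$$S_t^N=\frac1N\sum_i\omega_{i,t},\qquad \tilde\pi_t^N=\frac1N\sum_i\delta_{\tilde x_{i,t}},$$

so that $S^N_t\hat\pi_t^N=N^{-1}\sum_i\omega_{i,t}\delta_{x_{i,t}}$. Let $\mathcal G_t^N$ be the $\sigma$-algebra generated by all draws made before time $t$.

In both versions, the denominator of the weight cancels the proposal density wherever the latter is positive (for (1), condition on $K_{i,t}$ as well). Hence $\mathbb E[\omega_{i,t}h(x_{i,t})]\le\pi(h)$ for $h\ge0$. Since resampling is conditionally unbiased,

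$$\mathbb E[S_t^N\tilde\pi_t^N(h)]=\mathbb E[S_t^N\hat\pi_t^N(h)]\le\pi(h)\qquad\text{for all } h\ge0,\ t\ge0.\tag{3}$$

2.3. *Convergence from below.* For random variables $Y_N\ge0$ and a constant $c\in[0,\infty]$, write $Y_N\succeq c$ if $\mathbb P(Y_N>b)\to1$ for every $b<c$. For random measures $\eta_N$ and a fixed measure $\eta$, write $\eta_N\succeq\eta$ if $\eta_N(g)\succeq\eta(g)$ for every measurable $g\ge0$. We shall use two immediate rules without further mention.

- The relation persists if its left side is increased, or multiplied by nonnegative random factors that tend to $1$ in probability.
- The relation persists if both measures are multiplied by a fixed nonnegative function, extended by a fixed kernel, or replaced by their marginals. Each of these operations merely changes $g$.

The first lemma shows that the relation also survives sampling.

LEMMA 2.1. *Let $Z_1,\dots,Z_N$ be independent given a $\sigma$-algebra $\mathcal G_N$, and let $\eta_N$ be the average of their conditional laws. If $\eta_N\succeq\eta$, then $N^{-1}\sum_i\delta_{Z_i}\succeq\eta$.*

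PROOF. Given $g\ge0$ and $b<\eta(g)$, choose $M$ with $\eta(g\wedge M)>b$. The empirical mean of $g$ is at least that of $g\wedge M$. The latter differs from $\eta_N(g\wedge M)$ by a centered variable of variance at most $M^2/N$, so it exceeds $b$ with probability tending to $1$. $\square$

The second is a form of Scheffé's lemma.

LEMMA 2.2. *If $Y_N\succeq c$ and $\limsup_N\mathbb E Y_N\le c<\infty$, then $Y_N\to c$ in $L^1$.*

PROOF. We have $\mathbb E|Y_N-c|=\mathbb EY_N-c+2\,\mathbb E(c-Y_N)^+$. The variable $(c-Y_N)^+$ is bounded by $c$ and tends to $0$ in probability. $\square$

Together with (3), these lemmas reduce consistency to a lower bound.

LEMMA 2.3. *For either algorithm and any $t\ge0$, suppose that $S_t^N\hat\pi_t^N\succeq\pi$. Then $\tilde\pi_t^N\succeq\pi$ and, in probability,*

$$S_t^N\to1,\qquad\hat\pi_t^N(h)\to\pi(h),\qquad\tilde\pi_t^N(h)\to\pi(h)\qquad\text{for all }h\in L^1_\pi.$$

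PROOF. Lemma 2.2 and (3) with $h=1$ give $S_t^N\to1$. Thus $\hat\pi_t^N\succeq\pi$, and Lemma 2.1 gives $\tilde\pi_t^N\succeq\pi$. For integrable $h\ge0$, Lemma 2.2 and (3) now apply to both $S_t^N\hat\pi_t^N(h)$ and $S_t^N\tilde\pi_t^N(h)$. Divide by $S_t^N$, and treat a general $h$ through its positive and negative parts. $\square$

The hypothesis of Lemma 2.3 holds at $t=0$: apply Lemma 2.1 with $\eta_N=\nu_0$ and multiply by $d\pi/d\nu_0$.

**3. The basic $D$-kernel algorithm.** With the weights (1), the sampler is consistent but does not adapt.

PROPOSITION 3.1. *Under* (A1), *for the basic algorithm, every $t\ge1$ and every $\pi\otimes\gamma_u$-integrable $h$,*

$$\sum_i\bar\omega_{i,t}h(x_{i,t},K_{i,t})\to\pi\otimes\gamma_u(h)\qquad\text{in probability}.$$

*In particular, $\alpha^{t,N}\to\gamma_u$ in probability at every iteration.*

The proof is a variant of that of Theorem 5.1 and is deferred to Appendix B.

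## 4. The Kullback divergence.

4.1. *The criterion.* The second assumption of [7] is

$$\text{(A2)}\qquad\mathbb E_{\bar\pi}|\log q_d|<\infty,\qquad1\le d\le D.$$

Minimizing the Kullback divergence between $\bar\pi$ and $\pi(dx)q_\alpha(x,y)\mu(dy)$ amounts to maximizing

$$\mathcal E(\alpha)=\mathbb E_{\bar\pi}[\log q_\alpha].$$

Since $|\log q_\alpha|\le\max_d|\log q_d|$, the function $\mathcal E$ is finite and continuous on $\mathscr S$, and so attains its maximum.

4.2. *The maximization algorithm.* The deterministic weights are defined by

$$\alpha^1=\gamma_u,\qquad\alpha_d^{t+1}=\alpha_d^t\,\mathbb E_{\bar\pi}[q_d/q_{\alpha^t}].\tag{4}$$

Under (A1), each $\alpha^t$ belongs to $\mathscr S$ and has positive entries.

PROPOSITION 4.1. *Under* (A1) *and* (A2),

$$\sum_{t=1}^\infty\Big\{\max_{\mathscr S}\mathcal E-\mathcal E(\alpha^t)\Big\}\le\log D,\tag{5}$$

*and $\alpha^t$ converges to a maximizer $\alpha^{\max}$ of $\mathcal E$.*

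PROOF. For $s,n\ge1$, let $G=(q_{\alpha^s}\cdots q_{\alpha^{s+n-1}})^{1/n}$. By Hölder's inequality and (4),

$$\mathbb E_{\bar\pi}\Big[\frac{q_d}{G}\Big]\le\prod_{t=s}^{s+n-1}\Big(\mathbb E_{\bar\pi}\Big[\frac{q_d}{q_{\alpha^t}}\Big]\Big)^{1/n}=\Big(\frac{\alpha_d^{s+n}}{\alpha_d^s}\Big)^{1/n}.$$

Hence, for any $\beta\in\mathscr S$, Jensen's inequality gives

$$\frac1n\sum_{t=s}^{s+n-1}\{\mathcal E(\beta)-\mathcal E(\alpha^t)\}=\mathbb E_{\bar\pi}\Big[\log\frac{q_\beta}{G}\Big]\le\log\sum_d\beta_d\Big(\frac{\alpha_d^{s+n}}{\alpha_d^s}\Big)^{1/n}.\tag{6}$$

For $s=1$, the right side is at most $n^{-1}\log D$, which proves (5). The terms of (5) therefore tend to $0$, so every cluster point of $(\alpha^t)$ is a maximizer. This completes the proof when the maximizer is unique, as it is taken to be in [7].

Uniqueness can fail, for instance if $q_1=q_2$, but (6) covers that case too. Let $\beta$ and $\beta'$ be cluster points. The left side of (6) is nonnegative, so for $n\ge2$ the convexity of $u\mapsto u^{n/2}$ yields

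$$\sum_d\beta_d(\alpha_d^{s+n}/\alpha_d^s)^{1/2}\ge1.$$

Let $n\to\infty$ along a sequence with $\alpha^{s+n}\to\beta'$, then $s\to\infty$ along a sequence with $\alpha^s\to\beta$. We get $\sum_d\sqrt{\beta_d\beta_d'}\ge1$, that is, $\sum_d(\sqrt{\beta_d}-\sqrt{\beta'_d})^2\le0$. Thus $\beta=\beta'$. $\square$

Although it was not needed, the ascent property of [5, 7] is quickly recovered. Concavity of the logarithm, applied with the probabilities $\alpha^t_dq_d/q_{\alpha^t}$, gives

$$\mathcal E(\alpha^{t+1})-\mathcal E(\alpha^t)\ge\sum_d\alpha_d^{t+1}\log(\alpha_d^{t+1}/\alpha_d^t)\ge0.$$

With (5), this bounds the gap at step $t$ by $t^{-1}\log D$, the rate found in [14].

**5. The Rao–Blackwellized $D$-kernel algorithm.** Throughout this section, the weights are given by (2).

5.1. *Law of large numbers and convergence of the weights.* The sample and the mixture weights are two marginals of the same weighted measure, so one induction handles both.

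THEOREM 5.1. *Under* (A1), *for every $t\ge0$ and $h\in L^1_\pi$, in probability as $N\to\infty$,*

$$\sum_i\bar\omega_{i,t}h(x_{i,t})\to\pi(h),\qquad\frac1N\sum_ih(\tilde x_{i,t})\to\pi(h),\qquad\alpha^{t+1,N}\to\alpha^{t+1}.$$

PROOF. By Lemma 2.3, it suffices to show that $S_t^N\hat\pi_t^N\succeq\pi$ and $\alpha^{t+1,N}\to\alpha^{t+1}$. Both hold at $t=0$. Let $t\ge1$ and assume them at time $t-1$, so that $\tilde\pi^N_{t-1}\succeq\pi$ and both

$$c_N=\min_d\frac{\alpha_d^{t,N}}{\alpha_d^t}\qquad\text{and}\qquad C_N=\max_d\frac{\alpha_d^{t,N}}{\alpha_d^t}\tag{7}$$

tend to $1$ in probability.

Given $\mathcal G_t^N$, the triples $Z_i=(\tilde x_{i,t-1},K_{i,t},x_{i,t})$ are independent. Their average law, as a measure in $(x,d,y)$, is

$$\tilde\pi_{t-1}^N(dx)\,\alpha_d^{t,N}Q_d(x,dy)\ \ge\ c_N\,\tilde\pi_{t-1}^N(dx)\,\alpha_d^tQ_d(x,dy)\ \succeq\ \pi(dx)\,\alpha_d^tQ_d(x,dy).\tag{8}$$

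By Lemma 2.1, $N^{-1}\sum_i\delta_{Z_i}$ has the same lower bound. Put $w(x,y)=\pi(y)/q_{\alpha^t}(x,y)$. Since $\omega_{i,t}\ge w(\tilde x_{i,t-1},x_{i,t})/C_N$, multiplication by $w$ gives

$$\frac1N\sum_i\omega_{i,t}\,\delta_{Z_i}\ \succeq\ \frac{\alpha_d^t\,q_d(x,y)}{q_{\alpha^t}(x,y)}\,\bar\pi(dx,dy).\tag{9}$$

By (A1), the marginal of (9) in $y$ reads $S_t^N\hat\pi_t^N\succeq\pi$. In particular, $S_t^N\to1$ by Lemma 2.3. By (4), the marginal in $d$ reads $S_t^N\alpha_d^{t+1,N}\succeq\alpha_d^{t+1}$, whence $\alpha_d^{t+1,N}\succeq\alpha_d^{t+1}$ for every $d$. Both vectors sum to $1$, so these lower bounds force $\alpha^{t+1,N}\to\alpha^{t+1}$ in probability. $\square$

Theorem 5.1 and Proposition 4.1 together give the main result of [7].

COROLLARY 5.1. *Under* (A1) *and* (A2), *the Rao–Blackwellized algorithm is consistent at every iteration, and its mixture weights converge to a Kullback optimum: for every $\varepsilon>0$ and all sufficiently large $t$,*

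$$\lim_{N\to\infty}\mathbb P(\|\alpha^{t,N}-\alpha^{\max}\|>\varepsilon)=0.$$

5.2. *The central limit theorem.* Here we follow the route of [7], through Lindeberg's theorem. The ratios (7) shorten the verification of its conditions.

THEOREM 5.2. *Assume* (A1). *Let $t\ge1$, $h\in L^1_\pi$ and $f=h-\pi(h)$, and suppose that*

$$\sigma_t^2=\iint f(y)^2\frac{\pi(y)}{q_{\alpha^t}(x,y)}\,\bar\pi(dx,dy)<\infty.\tag{10}$$

(i) *Then $\sqrt N\,\hat\pi_t^N(f)$ converges in law to $\mathcal N(0,\sigma_t^2)$.*

(ii) *If also $\pi(h^2)<\infty$, then $\sqrt N\,\tilde\pi_t^N(f)$ converges in law to $\mathcal N(0,\sigma_t^2+\pi(f^2))$.*

Since $q_{\alpha^t}\ge\alpha_d^tq_d$, condition (10) holds as soon as $f(y)^2\pi(y)/q_d(x,y)$ is $\bar\pi$-integrable for one $d$. This is the condition used in the proof in [7]. The statement printed there has $h(y)^2\pi(x)$ in the numerator, which does not ensure that $\sigma_t^2$ is finite: take $\pi$ uniform on $(0,1)$, $D=1$, $q_1(x,y)=2y$ and $h=\mathbb I_{(1/2,1)}$. Theorem 5.2 covers every case in which the limit law of [7] is defined.

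PROOF OF THEOREM 5.2. We apply Lemma A.1 twice, with the notation $V_N$ of that lemma and with $c_N$, $C_N$ and $w$ as above.

(i) The event $A_N=\{S_{t-1}^N>0,\ c_N\ge1/2\}$ belongs to $\mathcal G_t^N$ and has probability tending to $1$. Take $U_{N,i}=\mathbb I_{A_N}\omega_{i,t}f(x_{i,t})$. These variables are independent given $\mathcal G_t^N$.

To see that they are conditionally centered, let $B$ be the set of $x$ for which $q_{\alpha^t}(x,\cdot)$ vanishes on a set of positive $\pi$-measure. Then $\pi(B)=0$ by (A1). By (3), almost surely on $A_N$, no $\tilde x_{i,t-1}$ lies in $B$. As $q_{\alpha^{t,N}}\ge q_{\alpha^t}/2$ on $A_N$, it follows that $\mathbb E[U_{N,i}\mid\mathcal G_t^N]=\mathbb I_{A_N}\pi(f)=0$.

For $b\ge0$, put

$$v_b(x)=\int f(y)^2\,w(x,y)\,\mathbb I\{|f(y)|w(x,y)\ge b\}\,\pi(dy).$$

On $A_N$, the quantity $V_N(b)$ is the $\tilde\pi^N_{t-1}$-integral of the same expression with $w$ replaced by $\pi(y)/q_{\alpha^{t,N}}(x,y)$, a function that lies between $w/C_N$ and $w/c_N\le2w$. Therefore, on $A_N$,

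$$\frac{\tilde\pi_{t-1}^N(v_0)}{C_N}\le V_N(0)\le\frac{\tilde\pi_{t-1}^N(v_0)}{c_N},\qquad V_N(2b)\le2\,\tilde\pi_{t-1}^N(v_b).$$

By Theorem 5.1, $\tilde\pi_{t-1}^N(v_b)\to\pi(v_b)$ in probability. This limit equals $\sigma_t^2$ at $b=0$ and decreases to $0$ as $b\to\infty$, so Lemma A.1 applies. On $A_N$ we have $N^{-1/2}\sum_iU_{N,i}=S_t^N\sqrt N\,\hat\pi_t^N(f)$, and (i) follows because $S_t^N\to1$.

(ii) Condition on all draws that precede the resampling at time $t$, and take $U_{N,i}=f(\tilde x_{i,t})-m_N$ with $m_N=\hat\pi_t^N(f)$. These variables are conditionally independent and centered. By Theorem 5.1, $m_N\to0$ and $V_N(0)=\hat\pi_t^N(f^2)-m_N^2\to\pi(f^2)$ in probability. When $|m_N|\le1\le b$,

$$V_N(2b)\le4\,\hat\pi_t^N(f^2\mathbb I\{|f|\ge b\}),$$

and the right side converges in probability to $4\pi(f^2\mathbb I\{|f|\ge b\})$, which vanishes as $b\to\infty$. By Lemma A.1, the conditional characteristic function $\varphi_N(\theta)$ of $N^{-1/2}\sum_iU_{N,i}$ tends to $e^{-\theta^2\pi(f^2)/2}$ in probability. Bounded convergence and (i) now give

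$$\mathbb E\big[e^{\mathrm i\theta\sqrt N\tilde\pi_t^N(f)}\big]=\mathbb E\big[e^{\mathrm i\theta\sqrt Nm_N}\varphi_N(\theta)\big]\to e^{-\theta^2\{\sigma_t^2+\pi(f^2)\}/2}.\qquad\square$$

**6. Conclusion.** The convergence of adaptive kernel mixtures rests on two bounds of total mass. A mixture weight cannot exceed one, which gives optimality through (6). The mean of an importance weight cannot exceed one either, which turns the lower bound (9) into a limit. As in [7], the sample size tends to infinity before the number of iterations does; a joint limit is not addressed here.

## APPENDIX A: A CONDITIONAL LINDEBERG THEOREM

Lindeberg's theorem ([9], Section 3.4) concerns arrays $(\xi_{N,i})$ of centered variables that are independent within each row. It states that if $\sum_i\mathbb E\xi_{N,i}^2\to\sigma^2\in(0,\infty)$ and $\sum_i\mathbb E[\xi_{N,i}^2\mathbb I\{|\xi_{N,i}|>\delta\}]\to0$ for every $\delta>0$, then $\sum_i\xi_{N,i}$ converges in law to $\mathcal N(0,\sigma^2)$. The case $\sigma=0$ follows from Chebyshev's inequality. We use the following standard conditional form.

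LEMMA A.1. *Let $U_{N,1},\dots,U_{N,N}$ be independent and centered given $\mathcal G_N$, and put*

$$V_N(b)=\frac1N\sum_i\mathbb E[U_{N,i}^2\mathbb I\{|U_{N,i}|\ge b\}\mid\mathcal G_N].$$

*Suppose that $V_N(0)\to\sigma^2<\infty$ in probability, and that for each $\varepsilon>0$ there is a $b$ with $\mathbb P(V_N(b)>\varepsilon)\to0$. Then, for all real $\theta$,*

$$\mathbb E\Big[\exp\Big(\mathrm i\theta N^{-1/2}\sum_iU_{N,i}\Big)\,\Big|\,\mathcal G_N\Big]\to e^{-\theta^2\sigma^2/2}\qquad\text{in probability}.$$

PROOF. As $V_N$ is nonincreasing, $V_N(\delta\sqrt N)\to0$ in probability for each $\delta>0$. Every subsequence thus has a further subsequence along which, almost surely, $V_N(0)\to\sigma^2$ and $V_N(\delta\sqrt N)\to0$ for all rational $\delta>0$. Along it, Lindeberg's theorem applies to the conditional laws of the variables $N^{-1/2}U_{N,i}$ for almost every outcome. The subsequence criterion for convergence in probability concludes. $\square$

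## APPENDIX B: PROOF OF PROPOSITION 3.1

Assume inductively that $\tilde\pi_{t-1}^N\succeq\pi$ and $\alpha^{t,N}\to\gamma_u$ in probability; both hold for $t=1$. As in (8), with $\gamma_u$ in place of $\alpha^t$, Lemma 2.1 gives

$$\frac1N\sum_i\delta_{Z_i}\succeq\pi(dx)\,D^{-1}Q_d(x,dy).$$

Multiply by the weight function $\pi(y)/q_d(x,y)$ and integrate out $x$. By (A1),

$$\Gamma_N=\frac1N\sum_i\omega_{i,t}\,\delta_{(x_{i,t},K_{i,t})}\succeq\pi\otimes\gamma_u.$$

Lemma 2.3 then yields $S_t^N\to1$ and $\tilde\pi_t^N\succeq\pi$. For integrable $h\ge0$, conditioning on $\mathcal G_t^N$ and $K_{i,t}$ gives

$$\mathbb E\,\Gamma_N(h)\le\sum_d\mathbb E[\alpha_d^{t,N}]\,\pi(h(\cdot,d))\to\pi\otimes\gamma_u(h).$$

Hence $\Gamma_N(h)\to\pi\otimes\gamma_u(h)$ by Lemma 2.2. Dividing by $S_t^N$ and using linearity proves the claim at time $t$. Taking for $h$ the indicator of a kernel index gives $\alpha^{t+1,N}\to\gamma_u$, which closes the induction. $\square$
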